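\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\FOL}{\textsf{FOL}}
\newcommand{\MSOL}{\textsf{MSOL}}
\newcommand{\FOLDP}{\textsf{FOL+DP}}
\newcommand{\DP}{\mathsf{dp}}
\newcommand{\hw}{\mathsf{hw}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Oh}{\mathcal{O}}

\title{A Short Proof of Quadratic Model-Checking for First-Order Logic with Disjoint Paths Predicates in Proper Minor-Closed Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The logic \FOLDP{} adds to first-order logic atoms stating that given pairs of vertices are joined by disjoint paths. Golovach, Stamoulis, and Thilikos showed that its sentences can be evaluated in quadratic time on every class of graphs that excludes a minor. We give a short proof of this theorem. It relies on Courcelle's theorem, the Flat Wall Theorem, and the fact that a vertex surrounded by many nested cycles is irrelevant for disjoint paths. From the last of these we derive, in one paragraph, that linkages can be made to cross a flat ring in a bounded set of edges. The inner vertices of a flat region therefore fall into boundedly many classes of vertices that look alike from outside, and the algorithm follows by the pigeonhole principle.
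\end{abstract}

\section{Introduction}

An algorithm that evaluates the sentences of a logic on a class of graphs solves, at once, every problem that the logic defines there. Results of this kind are called algorithmic meta-theorems (AMTs). They explain why many separate algorithms exist, and the simpler the proof, the better the explanation. This paper simplifies the proof of the AMT for disjoint paths logic on graphs that exclude a minor.

\subsection{AMTs for \MSOL{} and \FOL}

Sentences of monadic second-order logic (\MSOL) can be evaluated in linear time on graphs of bounded treewidth~\cite{Courcelle}. First-order logic (\FOL) is tractable on many more graphs, including those that exclude a minor~\cite{FG} and nowhere dense classes~\cite{GKS}, but it cannot express connectivity. To fill the gap, Boja\'nczyk~\cite{Boj} and Schirrmacher, Siebertz, and Vigny~\cite{SSV} added atoms for connectivity after vertex deletions. The resulting logic is tractable on classes that exclude a topological minor~\cite{PSSTV}.

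\subsection{AMTs for \FOLDP{} and extensions}

The stronger logic \FOLDP{} of~\cite{SSV} has atoms $\DP_k(x_1,y_1,\dots,x_k,y_k)$, which ask for $k$ disjoint paths joining each $x_i$ to $y_i$. Let $\hw(G)$ be the largest $t$ such that $K_t$ is a minor of $G$. The notation $\Oh_{\mathbf t}(\cdot)$ hides a factor that is a computable function of~$\mathbf t$.

\begin{theorem}[Golovach, Stamoulis, and Thilikos~\cite{GST}]\label{thm:intro}
Given a sentence $\varphi$ of \FOLDP{} and an $n$-vertex graph $G$, one can decide whether $G\models\varphi$ in time $\Oh_{|\varphi|,\hw(G)}(n^2)$.
\end{theorem}

This theorem has been generalized in two directions. Schirrmacher et al.~\cite{SSSTV} reach classes that exclude a topological minor, in cubic time, using Theorem~\ref{thm:intro} as a subroutine. Sau, Stamoulis, and Thilikos~\cite{SSTlogic} add a restricted form of set quantification. Their work gives a second proof of Theorem~\ref{thm:intro}, which takes its rerouting lemma from the first. The two directions are combined in~\cite{SSSSTV}, and a different connectivity logic for minor-free graphs is studied in~\cite{MOSSSTV}.

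\paragraph{Our results.}
We give a new proof of Theorem~\ref{thm:intro}, with the same running time, with computable constants, and for colored graphs (Theorem~\ref{thm:main}). Apart from textbook facts, it uses three results: Courcelle's theorem, the Flat Wall Theorem, and the irrelevant vertex theorem for nested cycles (Propositions~\ref{prop:courcelle}, \ref{prop:wall}, and~\ref{prop:cycles}). The original proof rests on these as well. We use no lemma of~\cite{GST} or of its successors. We do not treat the second theorem of~\cite{GST}, on scattered paths in graphs of bounded genus.

\subsection{The irrelevant vertex technique}

Robertson and Seymour~\cite{RS13} solve the disjoint paths problem by deleting vertices from the middle of a flat wall until the treewidth is small. Our adaptation of this scheme to logic follows the plan of~\cite{GST}. From that paper we take the annotation of each quantifier by a set of vertices, the choice of representatives in a flat region of bounded treewidth, and the halving of a ring around this region once per quantifier. Composing types across a ring, as is also done in~\cite{SSTlogic}, goes back to Feferman and Vaught~\cite{FV} and to Gaifman~\cite{Gaifman}. The idea of forcing a linkage to cross a ring at prescribed places is the Linkage Combing Lemma of~\cite{Comb}.

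The simplification has three sources.
\begin{itemize}[itemsep=2pt]
\item \emph{Combing.} Both earlier proofs import the Linkage Combing Lemma, which is the subject of a separate paper. A weaker statement suffices, and it follows from the irrelevant vertex theorem by deleting edges one at a time (Lemma~\ref{lem:comb}).
\item \emph{Logic.} One induction on formulas (Lemma~\ref{lem:exchange}) replaces the game trees, patterns, and partial signatures of~\cite{GST}. Apices are handled by counting, so formulas are not rewritten. The same lemma also finds the vertex to delete (Lemma~\ref{lem:irrelevant}), so we need no irrelevant vertex theorem for walls with apices.
\item \emph{Geometry.} We describe a flat region by giving each of its vertices coordinates in a grid. This one notion replaces railed annuli, tilts, and levelings.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} fixes definitions. Section~\ref{sec:routing} is about linkages, Section~\ref{sec:exchange} is about formulas, and Section~\ref{sec:proof} gives the algorithm. Section~\ref{sec:concl} lists open problems. Appendix~\ref{app} translates the two graph minor theorems into our coordinates.

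\section{Overview of the proof}\label{sec:overview}

If $G$ has large treewidth, then after removing a bounded set $A$ of apices we find a region $D$ of bounded treewidth that looks like a large square grid. Consider the edges that leave a smaller concentric square. We merge the middle rows of the grid, and likewise the middle columns, until this square has bounded side length. Boundedly many of the leaving edges now suffice to keep the grid intact. Each of the others is surrounded by nested cycles of the grid, so a linkage with no terminal nearby can avoid all of them.

Thus a $\DP$ atom sees the inside of the square through a bounded separator. By induction, what a formula with parameters outside $D$ says about a vertex deep inside $D$ depends only on an \MSOL{} type of that vertex in $G[D\cup A]$. These types are computable in linear time, and their number does not grow with the size of the grid.

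We use this fact twice. First, some subgrid can be removed from the range of a quantifier, because all of its types also occur elsewhere. Doing this for one quantifier after another leaves a subgrid that no variable ranges over. Second, inside that subgrid we choose many distant vertices of one type. Any given linkage can be rerouted around one of them, and hence around each of them. We delete one of these vertices and start again.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

We write $[i,j]$ for the set of integers from $i$ to $j$. Graphs are finite and simple, and $\tw(G)$ is the treewidth of $G$. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. An edge \emph{leaves} a set if exactly one of its ends is in the set. \emph{Linear time} means time proportional to $|V(G)|+|E(G)|$, with a factor computable from the numerical parameters at hand. An $n$-vertex graph $G$ has $\Oh_{\hw(G)}(n)$ edges~\cite{Mader}.

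\paragraph{Linkages.}
A \emph{linkage} is a subgraph whose components are paths; paths with one vertex are allowed. Its \emph{size} is the number of paths and its \emph{terminals} are their ends. Two linkages are \emph{equivalent} if their paths join the same pairs of terminals.

\begin{observation}\label{obs:apex}
Let $L$ be a linkage of size at most $k$ in $G$, and let $A$ be a set of at most $a$ vertices. Then $L\setminus A$ is a linkage of size at most $k+a$, and at most $2a$ of its terminals are not terminals of $L$. Replacing $L\setminus A$, inside $L$, by an equivalent linkage of $G\setminus A$ gives a linkage equivalent to $L$.
\end{observation}

\paragraph{Planar cores.}
Let $J$ be a graph and $N\subseteq V(J)$. The components of $J\setminus N$ are called \emph{flaps}. The \emph{torso} is obtained from $J[N]$ by making the neighborhood of each flap a clique. We call $N$ a \emph{planar core} of $J$ if each flap has at most three neighbors and the torso is planar. The following is immediate.

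\begin{observation}\label{obs:core}
Let $N$ be a planar core of $J$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $J'$ is a subgraph of $J$, then $N\cap V(J')$ is a planar core of $J'$.
\item If $U$ is connected in $J$ and meets $N$, then $U\cap N$ is connected in the torso. Hence, if two disjoint such sets are adjacent in $J$, their intersections with $N$ are adjacent in the torso.
\end{enumerate}
\end{observation}

\subsection{First-order logic and monadic second-order logic}

A \emph{colored graph} over a finite vocabulary $\tau$ is a graph with one vertex set for each color in $\tau$. For tuples of vertices of a colored graph, $\bar u\equiv_q\bar u'$ means that they satisfy the same \MSOL{} formulas of quantifier rank at most $q$. We need two standard facts~\cite{Libkin}.
\begin{enumerate}[label=(T\arabic*),itemsep=1pt]
\item If $\bar u\equiv_{q+1}\bar u'$, then for every vertex $v$ there is a vertex $v'$ with $\bar uv\equiv_q\bar u'v'$.
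\item From $\tau$ and $q$ one can compute a finite list of \MSOL{} formulas $\alpha(x)$ such that, in every colored graph over $\tau$, each $\equiv_q$-class of vertices is defined by a formula of the list.
\end{enumerate}
We use Courcelle's theorem in the following form.

\begin{proposition}[\cite{Courcelle,Bodlaender,FFG}]\label{prop:courcelle}
Given an $n$-vertex colored graph $G$ and an \MSOL{} formula $\alpha$, one can in time $\Oh_{|\alpha|,\tw(G)}(n)$ evaluate $\alpha$ if it is a sentence, and list the vertices that satisfy it if it has one free vertex variable.
\end{proposition}

\subsection{Disjoint paths logic}

The logic \FOLDP{} extends \FOL{} by the atoms $\DP_k(x_1,y_1,\dots,x_k,y_k)$, for $k\ge1$. Such an atom holds if there are pairwise vertex-disjoint paths $P_1,\dots,P_k$ such that $P_i$ joins $x_i$ to $y_i$. Equivalently, there are pairwise disjoint connected sets $U_i\supseteq\{x_i,y_i\}$. So \FOLDP{} translates into \MSOL. Note that appending the pair $(v,v)$ to an atom asks for paths that avoid $v$.

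The formal definition in~\cite{GST} requires paths of length at least two. That atom is expressed by
\[
\exists z_1\dots\exists z_k\ \Big(\bigwedge_{i}\big(E(x_i,z_i)\wedge z_i\neq y_i\big)\wedge\DP_{2k}(x_1,x_1,z_1,y_1,\dots,x_k,x_k,z_k,y_k)\Big).
\]
Internally disjoint paths are expressed similarly, by quantifying the second and the second-to-last vertex of each path of length at least two. Hence the next theorem covers all these conventions.

\begin{theorem}\label{thm:main}
There is an algorithm that, given an \FOLDP{} sentence $\varphi$ and an $n$-vertex colored graph $G$ over the vocabulary of $\varphi$, decides whether $G\models\varphi$ in time $\Oh_{|\varphi|,\hw(G)}(n^2)$.
\end{theorem}

\section{Routing linkages through flat grids}\label{sec:routing}

\subsection{Flat grids}

For $z\in\mathbb Z^2$ let $\|z\|=\max(|z_1|,|z_2|)$. Let $\Gamma_m$ be the usual grid graph on $[-m,m]^2$. Consider a graph $H$ and a map $p\colon D\to[-m,m]^2$, where $D\subseteq V(H)$ and $m\geq1$. The sets $p^{-1}(z)$ are the \emph{tiles}, and $p^{-1}(0,0)$ is the \emph{central tile}. The \emph{level} of $v\in D$ is $\|p(v)\|$, and $D_j$ is the set of vertices of level at most $j$. We call $p$ a \emph{flat grid} in $H$, with \emph{radius} $m$ and \emph{domain} $D$, if the following hold.
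\begin{enumerate}[label=(G\arabic*),itemsep=1pt]
\item Every tile is connected, and the tiles of two adjacent points of $\Gamma_m$ are adjacent in $H$.
\item If $u\in D_{m-1}$ and $uv\in E(H)$, then $v\in D$ and $\|p(u)-p(v)\|\le1$.
\item $H[D]$ has a planar core that meets every tile.
\end{enumerate}
The three operations below preserve flat grids. For (G1) and (G2) this is immediate, and for (G3) it is Observation~\ref{obs:core}(a).
\begin{itemize}[itemsep=2pt]
\item \emph{Taking a subgrid.} If $\|z\|+m'\le m$, restrict the map $v\mapsto p(v)-z$ to the vertices with $\|p(v)-z\|\le m'$. This is the \emph{subgrid} of radius $m'$ centered at $z$.
\item \emph{Coarsening by $b$.} For $0\le b<m$, apply $x\mapsto\operatorname{sign}(x)\max(|x|-b,0)$ to both coordinates. This merges the middle $2b+1$ rows, and likewise the columns. The radius becomes $m-b$, and level $j$ becomes level $\max(j-b,0)$.
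\item \emph{Deleting edges} of $H$, provided that (G1) still holds.
\end{itemize}
Note that if $\ell(m'+1)\le d\le m$, then $D_d$ contains $\ell$ disjoint subgrids of radius $m'$, side by side.

The next two lemmas are the Flat Wall Theorem and the irrelevant vertex theorem, stated for flat grids. They are derived from the published statements in Appendix~\ref{app}.

\begin{lemma}\label{lem:grid}
There are computable functions $f_1,f_2$ and an algorithm that, given a graph $G$ and $t,m\ge1$, does one of the following in linear time:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item it reports that $K_t$ is a minor of $G$;
\item it reports that $\tw(G)\le f_2(t,m)$;
\item it outputs a set $A$ with $|A|\le f_1(t)$ and a flat grid of radius $m$ in $G\setminus A$ whose domain $D$ satisfies $\tw(G[D\cup A])\le f_2(t,m)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:center}
There is a computable function $f_3$ with the following property. If $p$ is a flat grid of radius $f_3(k)$ in $H$, then every linkage of $H$ of size at most $k$ with no terminal in the domain of $p$ is equivalent to one that avoids the central tile.
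\end{lemma}

\subsection{Combing linkages}

\begin{lemma}\label{lem:comb}
Let $h=f_3(k)$, let $p$ be a flat grid of radius $m$ in $H$, and let $h<j\le m-h$. One can find in linear time a set $F_j$ of $8h+12$ edges of $H[D]$ that leave $D_j$, with the following property. Every linkage of $H$ of size at most $k$ with no terminal at a level in $[j-h,j+h]$ is equivalent to one whose edges leaving $D_j$ all belong to $F_j$.
\end{lemma}

\begin{proof}
Let $p'$ be the coarsening of $p$ by $j-h-1$. Its radius is at least $2h+1$, and $D_j$ is the set of vertices of $p'$-level at most $h+1$. Exactly $4(2h+3)$ grid edges leave $[-h-1,h+1]^2$. For each of them, put into $F_j$ one edge of $H$ between the two corresponding tiles of $p'$.

Now delete the other edges that leave $D_j$, one at a time. Throughout, (G1) holds for $p'$, so $p'$ remains a flat grid. We claim that the current graph always contains a linkage equivalent to the given one. Let $uv$ be the next edge to be deleted, with $u\in D_j$. By (G2), $u$ has $p'$-level $h+1$. So the subgrid of $p'$ of radius $h$ centered at $p'(u)$ has its $p'$-levels in $[1,2h+1]$, that is, its $p$-levels in $[j-h,j+h]$. It therefore contains no terminal. By Lemma~\ref{lem:center}, applied in the current graph, some equivalent linkage avoids $u$. This linkage survives the deletion.
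\end{proof}

\section{Types and exchangeability}\label{sec:exchange}

Fix a vocabulary $\tau$ and integers $r\ge1$ and $a\ge0$. An \FOLDP{} formula over $\tau$ is \emph{$r$-bounded} if it has quantifier rank at most $r$ and uses $\DP_k$ only for $k\le r$. A \emph{grid triple} $(G,A,p)$ consists of a colored graph $G$ over $\tau$, a set $A$ of at most $a$ vertices, and a flat grid $p$ in $G\setminus A$. As before, $D$ denotes the domain of $p$. In running times, $\tw(G[D\cup A])$ counts as a parameter. Set
\[
h=f_3(r+a),\qquad w=(2a+1)(2h+1),\qquad s=a+2^rw(8h+12),\qquad q=r+s+3 .
\]

Consider a grid triple of radius $m=d+2^rw$, where $d\ge0$. For $d+h<j\le m-h$, let $F_j$ be given by Lemma~\ref{lem:comb} for $H=G\setminus A$ and $k=r+a$. Let $S$ consist of $A$ and, for each such $j$, the ends outside $D_j$ of the edges in $F_j$. Then $|S|\le s$.

Let $K$ be the colored graph $G[D\cup A]$ with the following new colors: the sets $D_d,D_{d+1},\dots,D_m$, and one singleton for each vertex of $S$. After padding with empty colors, there are $2^rw+1+s$ new colors. In particular, \emph{the vocabulary of $K$ does not depend on $d$}. Below, $\equiv$ always refers to~$K$.

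\begin{lemma}\label{lem:exchange}
Let $\theta(\bar x,\bar y)$ be an $r$-bounded formula of quantifier rank at most $\ell\le r$, and let $d\le i\le m-2^\ell w$. Let $\bar u,\bar u'$ be tuples over $D_i$ with $\bar u\equiv_{q+\ell}\bar u'$, and let $\bar b$ be a tuple over $V(G)\setminus D_{i+2^\ell w}$. Then
\[
G\models\theta(\bar u,\bar b)\iff G\models\theta(\bar u',\bar b).
\]
\end{lemma}

\begin{proof}
We use induction on $\ell$. The conclusion is preserved by Boolean combinations, and the hypotheses are symmetric in $\bar u$ and $\bar u'$. So it suffices to prove the forward implication when $\theta$ is atomic or starts with an existential quantifier.

\smallskip\noindent\emph{Equalities, colors, and edges.}
An atom about $\bar b$ alone is unaffected, and an atom about $\bar u$ alone can be evaluated in $K$. No entry of $\bar b$ lies in $D_i$. By (G2), an entry of $\bar b$ with a neighbor in $D_i$ belongs to $A$, so it has its own color in $K$. In each case the claim follows from $\bar u\equiv_q\bar u'$.

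\smallskip\noindent\emph{Disjoint paths.}
Let $L$ be a linkage that witnesses $\theta(\bar u,\bar b)$. It has size at most $r$ and no terminal at a level in $[i+1,i+w]$. Split this interval into $2a+1$ intervals of $2h+1$ levels each. By Observation~\ref{obs:apex}, one of them, say $[j-h,j+h]$, contains no terminal of $L\setminus A$. Apply Lemma~\ref{lem:comb} to $L\setminus A$. By Observation~\ref{obs:apex} again, we may then assume that each edge of $L$ that leaves $D_j$ belongs to $F_j$ or has an end in $A$. In both cases its end outside $D_j$ is in $S$.

Let $Q_1,\dots,Q_g$ be the components of the subgraph of $L$ induced by $V(L)\cap D_j$. Along a path of $L$, each of them except the last is followed by a vertex of $S$, so $g\le r+s$. Let $I_e$ be the set of indices $\iota$ with $u_\iota\in V(Q_e)$, and let $S_e\subseteq S\setminus D_j$ be the set of neighbors of $Q_e$ in $L$. Consider the following statement about a tuple $\bar x$:
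\begin{quote}
there are pairwise disjoint connected sets $U_1,\dots,U_g\subseteq D_j$ such that each $U_e$ contains $x_\iota$ for all $\iota\in I_e$ and contains a neighbor of every vertex of $S_e$.
\end{quote}
In $K$, it is expressed by $g$ set quantifiers followed by a formula of quantifier rank three. It holds for $\bar u$ and $g+3\le q$, so it holds for $\bar u'$. Take sets $U_e$ that witness it for $\bar u'$. In the vertex set of each path of $L$, replace every $V(Q_e)$ that it contains by $U_e$. The resulting sets are connected and pairwise disjoint. They contain the same entries of $\bar b$ as before, since $\bar b$ avoids $D_j$, and they contain $u'_\iota$ wherever they contained $u_\iota$. Hence $G\models\theta(\bar u',\bar b)$.

\smallskip\noindent\emph{Quantifiers.}
Let $\theta=\exists z\,\theta'$, and let $v$ be a witness for $\theta(\bar u,\bar b)$. Put $j=i+2^{\ell-1}w$. If $v\notin D_j$, append $v$ to $\bar b$ and apply induction with $\ell-1$ and $i$. This shows that $v$ is also a witness for $\theta(\bar u',\bar b)$. If $v\in D_j$, then (T1) gives a vertex $v'$ with $\bar uv\equiv_{q+\ell-1}\bar u'v'$, and $v'\in D_j$ because $D_j$ is a color of $K$. Since $j+2^{\ell-1}w=i+2^\ell w$, induction with $\ell-1$ and $j$ shows that $v'$ is a witness for $\theta(\bar u',\bar b)$.
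\end{proof}

Call $v,v'\in D$ \emph{twins} if $G\models\theta(v,\bar b)\iff G\models\theta(v',\bar b)$ for every $r$-bounded formula $\theta$ and every tuple $\bar b$ over $V(G)\setminus D$. The rest of the proof uses only this consequence of Lemma~\ref{lem:exchange}.

\begin{lemma}\label{lem:twins}
There is a number $c$, computable from $\tau$, $r$, and $a$, with the following property. For every $d\geq 0$, given a grid triple of radius $d+2^rw$, one can partition $D_d$ in linear time into at most $c$ classes, each consisting of pairwise twins.
\end{lemma}

\begin{proof}
Let $c$ be the length of the list in (T2) for the vocabulary of $K$ and rank $q+r$. Construct $K$, and partition $D_d$ according to $\equiv_{q+r}$ using Proposition~\ref{prop:courcelle}. By Lemma~\ref{lem:exchange} with $\ell=r$ and $i=d$, vertices in the same class are twins.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

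We keep the constants $h$, $w$, and $c$ of Section~\ref{sec:exchange}.

\subsection{Representatives}

\begin{lemma}\label{lem:rep}
Given $m'\ge1$ and a grid triple of radius $(c+1)(m'+1)+2^rw$, one can find in linear time a subgrid of radius $m'$, with domain $D'$, such that every vertex of $D'$ has a twin in $D\setminus D'$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:twins} with $d=(c+1)(m'+1)$, and mark one vertex in each class. The set $D_d$ contains $c+1$ disjoint subgrids of radius $m'$. Output one that has no marked vertex.
\end{proof}

\subsection{Reducing the instance}

\begin{lemma}\label{lem:irrelevant}
Given a grid triple of radius $(2ac+1)(h+1)+2^rw$, one can find in linear time a vertex $v\in D$ such that, for every $k<r$ and every $2k$-tuple $\bar b$ over $V(G)\setminus D$,
\[
G\models\DP_k(\bar b)\iff G\setminus v\models\DP_k(\bar b).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:twins} with $d=(2ac+1)(h+1)$. Take $2ac+1$ disjoint subgrids of radius $h$ in $D_d$, and one vertex from the central tile of each. Some $2a+1$ of these vertices, say $v_0,\dots,v_{2a}$, lie in one class. Output $v=v_0$.

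The backward implication is trivial. For the other, let $L$ witness $G\models\DP_k(\bar b)$. By Observation~\ref{obs:apex}, the subgrid around some $v_i$ contains no terminal of $L\setminus A$. By Lemma~\ref{lem:center} we can reroute $L\setminus A$, and thus $L$, so that it avoids $v_i$. So $G\models\DP_{k+1}(\bar b,v_i,v_i)$. Since $v$ and $v_i$ are twins, $G\models\DP_{k+1}(\bar b,v,v)$, which says that $G\setminus v\models\DP_k(\bar b)$.
\end{proof}

An \emph{annotated sentence} is a sentence over $\tau$ of the form
\[
\hat\varphi\;=\;Q_1x_1\in R_1\ \cdots\ Q_rx_r\in R_r\ \ \psi(x_1,\dots,x_r).
\]
Here $Q_i\in\{\exists,\forall\}$, the $R_i$ are distinct colors that do not occur in $\psi$, and $\psi$ is quantifier-free and uses $\DP_k$ only for $k<r$. Define
\[
m_r=(2ac+1)(h+1)+2^rw,\qquad m_{i-1}=(c+1)(m_i+1)+2^rw\quad\text{for }i=r,\dots,1 .
\]

\begin{lemma}\label{lem:reduce}
Given an annotated sentence $\hat\varphi$ and a grid triple $(G,A,p)$ of radius $m_0$, one can in linear time shrink the sets $R_1,\dots,R_r$ and delete a vertex of $G$ without changing the truth value of~$\hat\varphi$.
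\end{lemma}

\begin{proof}
Let $p_0=p$ and $Z_0=D$. For $i=1,\dots,r$ in turn, apply Lemma~\ref{lem:rep} to the current colored graph and $p_{i-1}$. This gives a subgrid $p_i$ of radius $m_i$ with domain $Z_i\subseteq Z_{i-1}$. Replace $R_i$ by $R_i\setminus Z_i$.

We check that round $i$ preserves the truth value of $\hat\varphi$. Let $\theta(x_1,\dots,x_i)$ be the part of $\hat\varphi$ after the $i$-th quantifier. It is $r$-bounded and does not mention $R_i$. Fix $\bar b\in R_1\times\dots\times R_{i-1}$. Because of the earlier rounds, $\bar b$ avoids $Z_{i-1}$. Hence each $v\in R_i\cap Z_i$ has a twin $v'\notin Z_i$, which also lies in $R_i$ and satisfies $\theta(\bar b,v)\Leftrightarrow\theta(\bar b,v')$. So $\theta(\bar b,\cdot)$ takes the same set of truth values on $R_i\setminus Z_i$ as on $R_i$, as required.

After round $r$, all the sets $R_i$ avoid $Z_r$. Apply Lemma~\ref{lem:irrelevant} to $p_r$ and delete the vertex $v\in Z_r$ that it returns. This changes neither the ranges of the quantifiers nor the value of any atom of $\psi$ on those ranges.
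\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\varphi$ in prenex form, adding dummy quantifiers until their number $r$ exceeds every $k$ for which $\DP_k$ occurs. Add colors $R_1=\dots=R_r=V(G)$, and let $\tau$ be the enlarged vocabulary. Restricting the $i$-th quantifier to $R_i$ gives an annotated sentence $\hat\varphi$ with the same truth value as $\varphi$. Set $t=1$.

\smallskip\noindent\textbf{Step 1.}
Set $a=f_1(t)$ and compute $m_0$. Run the algorithm of Lemma~\ref{lem:grid} on $G$, $t$, and $m_0$. In outcome (i), increase $t$ by one and repeat Step~1. In outcome (ii), go to Step~3. In outcome (iii), go to Step~2.

\smallskip\noindent\textbf{Step 2.}
Apply Lemma~\ref{lem:reduce} to the grid triple just found, and return to Step~1.

\smallskip\noindent\textbf{Step 3.}
Translate $\hat\varphi$ into \MSOL{} and evaluate it by Proposition~\ref{prop:courcelle}.

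\smallskip
No step changes the truth value of $\hat\varphi$. The current graph is always a subgraph of the input, so $t$ never exceeds the Hadwiger number of the input plus one. Hence every parameter, including each treewidth bound, is bounded by a computable function of $|\varphi|$ and $\hw(G)$, and each step takes time $\Oh_{|\varphi|,\hw(G)}(n)$. Step~2 deletes a vertex, so it runs at most $n$ times. The total time is $\Oh_{|\varphi|,\hw(G)}(n^2)$.
\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

The proof reduces Theorem~\ref{thm:intro} to one fact: seen from outside, the middle of a flat grid has boundedly many kinds of vertices, however large it is (Lemma~\ref{lem:twins}). We close with two questions.

Is there an equally short proof for the scattered paths logic of~\cite{GST}? Our argument does not apply as it stands, because deleting edges, as in Lemma~\ref{lem:comb}, changes distances.

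Can the running time be made linear? It is quadratic only because each round deletes a single vertex, so one would need to process many flat grids at once.

\appendix

\section{Flat walls and flat grids}\label{app}

Both proofs below use the fact that $\Gamma_m$, as a subdivision of a $3$-connected planar graph, has only one drawing on the sphere up to homeomorphism.

\subsection{Finding a flat grid}

Let $\ell\ge3$ be odd. Take the grid on $[1,2\ell]\times[1,\ell]$, delete the edges $\{(x,y),(x,y+1)\}$ with $x+y$ odd, and then delete the two vertices of degree one. An \emph{$\ell$-wall} is a subdivision of this graph. Its \emph{perimeter} is the outer cycle, and its \emph{corners} are $(1,1)$, $(2,\ell)$, $(2\ell-1,1)$, and $(2\ell,\ell)$. We use the version of the Flat Wall Theorem~\cite{RS13,KTW} due to Sau, Stamoulis, and Thilikos.

\begin{proposition}[{\cite[Theorem 8]{SSTwall}}]\label{prop:wall}
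There are computable functions $f_1,f_4$ and an algorithm that, given an $n$-vertex graph $G$, an integer $t\ge1$, and an odd $\ell\ge3$, runs in time $\Oh_{t,\ell}(n)$ and outputs one of the following: a report that $K_t$ is a minor of $G$; a tree decomposition of $G$ of width at most $f_4(t)\ell$; or sets $A\subseteq V(G)$ and $Y\subseteq V(G)\setminus A$ and an $\ell$-wall $W$ in $G[Y]$ such that
\begin{enumerate}[label=\textup{(W\arabic*)},nosep]
\item $|A|\le f_1(t)$ and $\tw(G[Y])\le f_4(t)\ell$;
\item every vertex of $Y$ with a neighbor outside $Y\cup A$ lies on the perimeter of $W$;
\item $G[Y]$ has a planar core $N$ that contains the four corners of $W$.
\end{enumerate}
\end{proposition}

In~\cite{SSTwall}, $G[Y]$ is called the compass, and in place of (W3) the theorem provides a \emph{rendition}. This is a set $N$ of vertices drawn in the plane, including the corners, together with a decomposition of $G[Y]$ into edge-disjoint subgraphs that overlap only in $N$. The subgraphs are assigned to disks with disjoint interiors. Each meets $N$ in at most three vertices, which lie on the boundary of its disk. Each flap lies, with its neighbors, in one of these subgraphs, so the torso can be drawn within the disks. This gives (W3).

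\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Apply Proposition~\ref{prop:wall} with $\ell=2m+3$, and set $f_2(t,m)=f_4(t)\ell+f_1(t)$. Only the third output needs attention. We may assume that $G[Y]$ is connected, by keeping only the component that contains $W$.

In $W$, group $(2x-1,y)$ with $(2x,y)$, and put the subdivision vertices of each edge into the group of one of its ends. Extend the groups to a partition of $Y$ by breadth-first search. After shifting indices, we have a partition of $Y$ into connected sets $B_z$, for $z\in[-m-1,m+1]^2$, in which adjacent points of $\Gamma_{m+1}$ have adjacent sets. The perimeter lies in the sets with $\|z\|=m+1$, and the four corners of $W$ lie in the four corner sets. Let $D$ be the union of the sets with $\|z\|\le m$, and let $p$ map each of these sets to its index. Then (G1) and the treewidth bound hold.

\smallskip\noindent\emph{(G3).}
Let $\|z\|\le m$. From $z$, walk in each of the four directions to the boundary of $\Gamma_{m+1}$, turn left, and continue to a corner. These four paths share only $z$. They yield four disjoint connected sets outside $B_z$, each adjacent to $B_z$ and meeting $N$. If $B_z$ were inside a flap, each of the four sets would contain a neighbor of that flap, which is impossible. So $B_z$ meets $N$, and (G3) follows from Observation~\ref{obs:core}(a).

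\smallskip\noindent\emph{(G2).}
The set $Y\setminus D$ is connected and meets $N$. In the torso of $G[Y]$, contract $(Y\setminus D)\cap N$ to a vertex $\infty$, and contract each $B_z\cap N$ with $\|z\|\le m$ to a vertex $z$. By Observation~\ref{obs:core}(b), this gives a planar graph in which any two of these parts that were adjacent in $G[Y]$ are still adjacent. It contains $\Gamma_m$, and $\infty$ is adjacent to the whole boundary of $\Gamma_m$, so $\infty$ lies in the outer face of $\Gamma_m$. A point $z$ with $\|z\|<m$ is incident only with faces of $\Gamma_m$ that are unit squares. Hence all its neighbors are points $z'$ with $\|z-z'\|=1$. Together with (W2), this proves (G2).
\end{proof}

\subsection{Avoiding the central tile}

The following is the irrelevant vertex theorem of Robertson and Seymour. It is a consequence of their Unique Linkage Theorem~\cite{RS21}, for which computable bounds are given in~\cite{KW}; see also~\cite{CGKTW}.

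\begin{proposition}[\cite{RS22}]\label{prop:cycles}
There is a computable function $f_5\geq1$ with the following property. Let $J$ be a subgraph of a graph $H$, drawn in the plane, and let $v\in V(J)$ be surrounded by $f_5(k)$ disjoint nested cycles of $J$. Suppose that every vertex of $J$ incident with an edge of $E(H)\setminus E(J)$ lies outside the outermost cycle. Then every linkage of $H$ of size at most $k$ with no terminal in $J$ is equivalent to one that avoids $v$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:center}]
Set $h=f_3(k)=f_5(k)+5$. Let $L$ be the given linkage, let $N$ be a planar core of $H[D]$ as in (G3), and let $T$ be its torso. A tile that meets a flap contains a neighbor of that flap, because it is connected and meets $N$. So a flap and its neighbors in $N$ meet at most three tiles. By (G2), their levels differ by at most two.

Obtain $H'$ from $H$ by removing every flap contained in $D_{h-1}$ and making its neighborhood a clique. By (G2), all neighbors in $H$ of a removed flap lie in $N$. Shortcutting the visits of $L$ to removed flaps gives an equivalent linkage in $H'$. Let $J=H'[N]$, which is a subgraph of $T$. A vertex of $N$ that is incident with an edge of $T$ or of $H'$ not in $J$ has a neighbor outside $D$ or in a remaining flap. Its level is therefore at least $h-2$.

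By Observation~\ref{obs:core}(b), the intersections of the tiles with $N$ form a minor model of $\Gamma_h$ in $T$. Since the drawing of $\Gamma_h$ is unique, $T$ has a plane drawing and, for each $j\in[1,h-1]$, a cycle $C_j$ at level $j$ with all vertices of smaller level inside and all vertices of larger level outside. The $f_5(k)$ cycles $C_3,\dots,C_{h-3}$ lie in $J$ and surround $N\cap D_2$. Using Proposition~\ref{prop:cycles}, delete the vertices of $N\cap D_2$ from $H'$ one at a time; the cycles are not affected. We obtain an equivalent linkage $L'$ in $H'$ that avoids $N\cap D_2$.

Finally, add to the vertex set of each path of $L'$ every removed flap that has at least two neighbors on that path. A flap has at most three neighbors, so the resulting sets are pairwise disjoint, and they are connected in $H$. They avoid the central tile, since each of its vertices lies in $N\cap D_2$ or in a removed flap whose neighbors all lie in $N\cap D_2$. These sets contain the required linkage.
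\end{proof}

\end{document}
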